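\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{{\bm\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Patterns and crowded windows in the spectrum of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectrum of almost every flat two-dimensional torus contains, to any precision, infinitely many translates of every finite set of real numbers. We also show that large deviations from Weyl's law occur with positive frequency. For almost every torus, (a) there are arbitrarily large $L$ for which a positive upper density of windows of length $L$ contain more than $L+L/(\log L)^{1+\varepsilon}$ eigenvalues, and (b) in suitable fixed cones of directions the expected count is exceeded by any prescribed factor, for all $L$ simultaneously.

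Statement (a) cannot be deduced from finitely many correlations: for every $n$ there are sequences that are Poissonian up to order $n$ and whose deviations never exceed $O(\sqrt L)$. The Berry--Tabor conjecture and the existence of unbounded gaps are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Berry--Tabor conjecture for tori}
Berry and Tabor \cite{BT} predicted that the energy levels of a generic integrable system look locally like a Poisson process. The basic test case is a flat two-dimensional torus. Its Laplace eigenvalues are the values at integer points of a positive definite form
$$q_\al(m,n)=\alpha_1m^2+\alpha_2mn+\alpha_3n^2=\alpha_1|m+n\tau|^2,\qquad \Im\tau>0 .$$
Let $\Z^2_+$ contain one vector from each pair $\pm x$ of non-zero integer vectors, and put
\begin{equation}\label{lambda}
\lambda_\al(m,n)=\frac{\pi\, q_\al(m,n)}{\sqrt{4\alpha_1\alpha_3-\alpha_2^2}}=\frac{\pi|m+n\tau|^2}{2\Im\tau}.
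\end{equation}
We list the values on $\Z^2_+$ as $\Lambda_1\le\Lambda_2\le\cdots$ and call them the eigenvalues. Their mean spacing is one. ``Almost every'' refers to Lebesgue measure in $\al$, or equivalently to hyperbolic measure.

The $n$-correlation is called Poissonian if, for all bounded intervals $I_2,\dots,I_n$,
\begin{equation}\label{corr}
\frac1N\big|\{i_1,\dots,i_n\le N\text{ distinct}:\ \Lambda_{i_j}-\Lambda_{i_1}\in I_j\text{ for }2\le j\le n\}\big|\longrightarrow |I_2|\cdots|I_n| .
\end{equation}
For $n=2$ this was proved for almost every torus by Sarnak \cite{Sa}, under a Diophantine condition by Eskin, Margulis and Mozes \cite{EMM}, and with a polynomial rate by Lindenstrauss, Mohammadi and Wang \cite{LMW}. See \cite{BBRR,BR} for very small gaps and \cite{KMW} for dimension three. Aistleitner, Blomer and Radziwi\l\l\ \cite{ABR} proved \eqref{corr} for $n=3$ on average over $\al$. They deduced that almost every torus has infinitely many gaps longer than $2.006$, and they explained why the underlying counting problem becomes much harder as $n$ grows.

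The results below concern arbitrarily many eigenvalues at once. Their proofs do not evaluate any higher correlation.

\subsection{Finite patterns}
If \eqref{corr} holds for all $n$, then every finite configuration occurs approximately in the spectrum. This consequence is related to \eqref{corr} as the Oppenheim conjecture is related to the pair correlation. It holds under an explicit condition.

\begin{theorem}\label{thm:pattern}
Suppose that $\tau\notin\mathbb{Q}(i)$ and
\begin{equation}\label{wa}
\inf\{|q|\,|q\tau+p| :\ p,q\in\Z[i],\ q\ne0\}=0 .
\end{equation}
Then for all $t_1,\dots,t_k\in\R$ and $\varepsilon>0$ there are arbitrarily large $T$ and distinct indices $i_1,\dots,i_k$ with
$$|\Lambda_{i_j}-T-t_j|<\varepsilon\qquad(1\le j\le k).$$
The hypothesis holds for almost every $\al$. Moreover, for almost every $\al$ and every $c<\frac12\log2$, there is a sequence $T\to\infty$ along which an interval of length $o(1)$ about $T$ contains at least
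$$\exp\Big(\frac{c\log\log T}{\log\log\log T}\Big)$$
eigenvalues.
\end{theorem}

In particular $\liminf_i(\Lambda_{i+k}-\Lambda_i)=0$ for every $k$. The hypothesis also holds for the rectangular torus with form $m^2+\beta^2n^2$ whenever $\beta$ is irrational with unbounded partial quotients. The proof is elementary, apart from an appeal to Khintchine's theorem over $\mathbb{Q}(i)$.

\subsection{Crowded windows}
The configurations constructed for Theorem \ref{thm:pattern} are too sparse to affect any limiting statistic. Our next two results concern events of positive frequency.

Let $\T=\R/\pi\Z$, and let $\theta(x)\in\T$ be the direction of $x$. By an \emph{arc} we mean a non-empty connected open subset of $\T$, possibly $\T$ itself. For an arc $I$ put
$$N_\al(I;T,L)=\big|\{x\in\Z^2_+:\ \theta(x)\in I,\ T<\lambda_\al(x)<T+L\}\big| .$$
The mean of this quantity over $T$ is $\sigma_\al(I)L$, where $\sigma_\al$ is the probability measure on $\T$ given by the areas of the sectors of the ellipse $\lambda_\al\le1$. The largest count that occurs with positive frequency is
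$$M_\al(I;L)=\sup\big\{k:\ \{T>0: N_\al(I;T,L)\ge k\}\text{ has positive upper density}\big\}.$$

\begin{theorem}\label{thm:excess}
For almost every $\al$ and every arc $I$,
$$\sum_{j\ge0}\Big(\frac{M_\al(I;2^j)}{2^j}-\sigma_\al(I)\Big)_+=\infty .$$
In particular, for every $\varepsilon>0$ there are arbitrarily large $L$ such that the window $(T,T+L)$ contains more than
$$L+\frac{L}{(\log L)^{1+\varepsilon}}$$
eigenvalues for a set of $T$ of positive upper density.
\end{theorem}

If we may choose the arc, the excess becomes linear, with an arbitrarily large constant.

\begin{theorem}\label{thm:cone}
For almost every $\al$, every arc $I$ and every $C>0$, there is an arc $I'\subseteq I$ such that
$$M_\al(I';L)\ge C\sigma_\al(I')L\qquad\text{for all }L>0 .$$
\end{theorem}

The arc $I'$ does not depend on $L$. For large $L$, the theorem says that the directional Weyl law fails by the factor $C$ in arbitrarily long windows. For $C=k/\varepsilon$ and $L=\varepsilon/\sigma_\al(I')$, it says that the spectrum in the cone over $I'$ has $k$ eigenvalues within $\varepsilon$ of its own mean spacings, with positive upper density.

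\subsection{What finitely many correlations can detect}
The constant $2.006$ in \cite{ABR} matters because a Poissonian pair correlation is compatible with gaps bounded by $2$; see also \cite{AC}. Theorem \ref{thm:excess} lies beyond the correlations of any fixed order in the same sense.

\begin{theorem}\label{thm:example}
For every $n\ge2$ there is a sequence $0\le\gamma_1\le\gamma_2\le\cdots$ whose correlations of orders $2,\dots,n$ are Poissonian and which satisfies
$$\big|\{i:\ T<\gamma_i<T+L\}\big|=L+O_n(\sqrt L)$$
uniformly for $T\ge0$ and $L\ge1$.
\end{theorem}

\subsection{Outline of the proofs}
A good approximation to $\tau$ by a Gaussian rational produces a sublattice of $\Z+\tau\Z$ that is very nearly square. The multiple eigenvalues of the square lattice split in an explicit way, and this gives Theorem \ref{thm:pattern}.

For Theorems \ref{thm:excess} and \ref{thm:cone} we record each eigenvalue near $T$ together with its direction, and let $T\to\infty$. The result is a random set of points $(t,\varphi)\in\R\times\T$. Changing the form by $O(1/T)$ has a negligible effect on the distribution of the form, but it moves the points by a \emph{shear}
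\begin{equation}\label{shear}
(t,\varphi)\mapsto(t+a\cos^2\varphi+b\cos\varphi\sin\varphi+c\sin^2\varphi,\ \varphi).
\end{equation}
The limit is therefore invariant under all shears.

If either theorem failed, the number of points in a unit window would be bounded. We contradict this by piling up points at $(0,0)$, one at a time. The shears with $a=0$ fix the pile. Their two parameters suffice to decorrelate any two further points with different directions. We can thus condition on one more point close to $(0,0)$ without changing the mean density of the others.

The difficulty is that directions near $0$ must remain available for the next step. For Theorem \ref{thm:cone} this follows from Fatou's lemma. For Theorem \ref{thm:excess} we express the change in the distribution of directions between two consecutive dyadic scales in terms of the total counts in sheared windows. A summable excess then forces that distribution to stay fixed.

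The decorrelation of pairs is a classical feature of stationary line processes, due to Davidson and Krickeberg \cite{HK}. The idea of enlarging a cluster point by point inside a closed invariant family is borrowed from Solan, Solomon and Weiss \cite{SSW}.

\subsection{Closing remarks}
These results fall short of what the Poisson model predicts. We do not prove that almost every torus has unbounded gaps, and we do not improve the constant of \cite{ABR}. Both of our methods add eigenvalues to a window, and neither removes them.

The Poisson model also predicts that $M_\al(\T;L)=\infty$ for all $L$. We cannot exclude that the distribution of directions drifts slowly over many scales while the total density stays nearly constant. This is the source of the logarithm in Theorem \ref{thm:excess}.

Finally, one may ask whether a shear-invariant point process of finite intensity, in which no two points share a direction, must be a mixture of Poisson processes. For the two-parameter group of linear shears, Kallenberg \cite{Ka} showed that the answer is no.

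\subsection{Notational conventions}
Let $\mathcal N$ be the space of locally finite integer-valued measures on $\R\times\T$ with the vague topology. We regard $\Pi\in\mathcal N$ as a set of points with multiplicities, and write $\Pi(f)=\int f\,\dd\Pi$. The condition $\Pi(B)\ge k$ is open when $B$ is open, and closed when $B$ is compact. We put $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(t)e(-t\xi)\,\dd t$.

\section{Proof of Theorem \ref{thm:pattern}}

Let $p,q\in\Z[i]$ run through a sequence with $q\ne0$ and $|q||q\tau+p|\to0$. Since $\tau\notin\mathbb Q(i)$, we have $|q|\to\infty$. Put
$$\delta=p+q\tau\ne0,\qquad \kappa=\bar p+\bar q\tau .$$
Then $|\kappa|=|\delta-2iq\Im\tau|\asymp|q|$, with constants depending on $\tau$.

For $z\in\Z[i]$ let $x_z=(\Re zp,\Re zq)\in\Z^2$. We have
$$\Re zp+\tau\Re zq=\tfrac12(z\delta+\bar z\kappa).$$
Hence $z\mapsto x_z$ is injective once $|\delta|<|\kappa|$, and \eqref{lambda} gives
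\begin{equation}\label{split}
\lambda_\al(x_z)=A|z|^2+\Re(\omega z^2),\qquad A=\frac{\pi(|\delta|^2+|\kappa|^2)}{8\Im\tau},\quad \omega=\frac{\pi\delta\bar\kappa}{4\Im\tau}.
\end{equation}
Here $A\asymp|q|^2$ and $0<|\omega|\asymp|q||q\tau+p|$.

After perturbing the $t_j$ and decreasing $\varepsilon$, we may assume that the intervals $(t_j-\varepsilon,t_j+\varepsilon)$ are disjoint and contained in $[-B,B]$ for some $B$. The number $\zeta=(2+i)/(2-i)$ is not a root of unity. We can therefore fix $r$ such that every point of the unit circle is at distance less than $\varepsilon/(4B)$ from some $\zeta^{2l-r}$ with $0\le l\le r$.

Far enough along our sequence we have $5^r|\omega|\le B$. Then there is an integer $h\ge1$ with $R:=h^25^r|\omega|\in[B,4B]$. For $z=h(2+i)^l(2-i)^{r-l}$, formula \eqref{split} becomes
$$\lambda_\al(x_z)=T+R\Re\Big(\frac{\omega}{|\omega|}\zeta^{2l-r}\Big),\qquad T=Ah^25^r .$$
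As $l$ varies, these values meet each interval $T+(t_j-\varepsilon,t_j+\varepsilon)$. Since $T\to\infty$, the first assertion follows.

Sullivan's version of Khintchine's theorem \cite{Su}, applied to the function $(\log x)^{-1/2}$, states that for almost every $\tau$ the inequality
$$|q||q\tau+p|\le(\log|q|)^{-1/2}$$
has solutions $p,q\in\Z[i]$ with $|q|$ arbitrarily large. (The relevant integral $\int^\infty \dd x/(x\log x)$ diverges.) In particular \eqref{wa} holds almost everywhere.

For the last assertion fix a small $\eta>0$ and take such a solution. Let $n$ be the product of the first $r$ primes congruent to $1$ modulo $4$, with $r$ maximal subject to $n\le(\log|q|)^{1/2-\eta}$. By the prime number theorem in progressions,
$$r\sim\Big(\frac12-\eta\Big)\frac{\log\log|q|}{\log\log\log|q|}.$$
There are $2^{r+1}$ pairs $\pm z$ with $|z|^2=n$. By \eqref{split}, the corresponding eigenvalues lie within $O((\log|q|)^{-\eta})$ of $T=An$. Since $\log T\sim2\log|q|$ and $\eta$ is arbitrary, the proof is complete. \qed

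\section{Proof of Theorems \ref{thm:excess} and \ref{thm:cone}: Reduction to a point process}

In this section we index by the form $P=q_\al$. Write $\lambda_P=s(P)P$, where $s(P)=\pi(4\alpha_1\alpha_3-\alpha_2^2)^{-1/2}$, and define
$$\Pi_{P,T}=\sum_{x\in\Z^2_+}\delta_{(\lambda_P(x)-T,\ \theta(x))}\in\mathcal N .$$
If $H$ is any real binary quadratic form, then $H/P$ is a function on $\T$. We call the map $(t,\theta)\mapsto(t+(H/P)(\theta),\theta)$ a shear.

\begin{prop}\label{prop:limit}
For almost every $P$ there is a probability measure $\mu$ on $\mathcal N$ with the following properties.
\begin{enumerate}
\item[(i)] It is invariant under all shears.
\item[(ii)] Its intensity measure is $\dd t\times\sigma_P$.
\item[(iii)] Almost surely no two points, counted with multiplicity, have the same direction.
\item[(iv)] If $E\subseteq\mathcal N$ is open and $\{T>0:\Pi_{P,T}\in E\}$ has density zero, then $\mu(E)=0$.
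\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be random, with a smooth density of compact support in the cone of positive definite forms. It suffices to prove the assertion almost surely for each such choice. Put $\Pi_N=\Pi_{P,Ns(P)}$, so that the point belonging to $x$ has first coordinate
$$t=s(P)(P(x)-N).$$
We use polar coordinates $P=P_1/r$ with $s(P_1)=1$. In these coordinates $\Pi_N=\Pi_{P_1,Nr}$.

\emph{First moment.} Let $h\in C_c(0,\infty)$ and $f\in C_c(\R\times\T)$. Then
$$\int h(r)\Pi_{P_1,Nr}(f)\,\dd r=\frac1N\sum_{x\in\Z^2_+}\int h\Big(\frac{P_1(x)-t}{N}\Big)f(t,\theta(x))\,\dd t .$$
Up to $o(1)$ this is a Riemann sum in $x/\sqrt N$. It tends to $\int h\cdot\int f\,\dd t\,\dd\sigma_{P_1}$, locally uniformly in $P_1$. Hence, for continuous $g$,
\begin{equation}\label{first}
\E\,g(P)\Pi_N(f)\longrightarrow\E\,g(P)\int f\,\dd t\,\dd\sigma_P .
\end{equation}

\emph{Second moment.} Fix $B$, and let $0<\delta\le\pi/2$. We claim that the expected number of pairs of distinct points of $\Pi_N$ with $|t|,|t'|\le B$, and with directions at distance at most $\delta$, is
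\begin{equation}\label{second}
\ll\delta+N^{-1/2}.
\end{equation}
Such a pair comes from vectors $x\ne\pm y$ of length $\asymp\sqrt N$ that lie within $O(N^{-1/2})$ of the ellipse $P=N$. Choose the sign of $y$ so that the angle between the vectors is at most $\delta$, and put $u=x-y$ and $v=x+y$. Then
$$0<|u|\ll\delta\sqrt N+1,\qquad 0<|v|\ll\sqrt N .$$
The difference $P(x)-P(y)$ is the value at $(u,v)$ of the bilinear form attached to $P$. As a linear functional of $P$ it has norm $\asymp|u||v|$. So the condition $P(x)-P(y)\ll1$ confines $P_1$ to a set of measure $O(1/(|u||v|))$. Given $P_1$, the condition $P(x)-N\ll1$ confines $r$ to an interval of length $O(1/N)$. Summing $1/(N|u||v|)$ over $u$ and $v$ gives \eqref{second}.

\emph{The limit.} By \eqref{first} the pairs $(P,\Pi_N)$ are tight. Let $(P,\Pi)$ be a limit in distribution along a subsequence, and let $\mu$ be the conditional law of $\Pi$ given $P$.

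The case $\delta=\pi/2$ of \eqref{second} shows that each $\Pi_N(f)$ is bounded in $L^2$. Thus \eqref{first} passes to the limit and gives (ii). The number of pairs with $|t|,|t'|<B$ and directions at distance less than $\delta$ is lower semicontinuous on $\mathcal N$. Its expectation in the limit is therefore $O(\delta)$, which gives (iii).

For (i), fix $H$ and put $P'=P+H/N$. The laws of $P$ and $P'$ differ by $O(1/N)$ in total variation. The point belonging to $x$ now has first coordinate
$$t'=s(P')\Big(P(x)-N+\frac{H(x)}N\Big)=t+s(P)\frac{H(x)}{P(x)}+O\Big(\frac1N\Big),$$
uniformly as long as either $t$ or $t'$ is bounded. So the law of $(P,\Pi)$ is unchanged when $\Pi$ is sheared by $s(P)H/P$. Taking all rational $H$ and using continuity gives (i).

For (iv) it is enough to treat the members $E$ of a countable base. Let $\mathcal A$ be the set of $P$ for which $\{T:\Pi_{P,T}\in E\}$ has density zero. This set is invariant under scaling. Integrating first over $r$ and using dominated convergence, we get
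$$\mathbb P(P\in\mathcal A,\ \Pi_N\in E)\to0 .$$
The law of $P$ does not depend on $N$, so we can approximate $\mathbf 1_{\mathcal A}$ in $L^1$ by continuous functions, uniformly in $N$. It follows that $\E\,\mathbf 1_{\mathcal A}(P)F(\Pi)=0$ for every continuous $F$ with $0\le F\le\mathbf 1_E$. Letting $F$ increase to $\mathbf 1_E$ proves (iv).
\end{proof}

Fix $P$ and $\mu$ as in the proposition, and fix an arc $I$. Delete all points with direction outside $I$. Call the resulting law $\mu_I$, and let $\mathcal K\subseteq\mathcal N$ be its support. Both are shear-invariant. An open null set does not meet $\mathcal K$, so (iv) shows that \emph{every} $\Pi\in\mathcal K$ satisfies
\begin{equation}\label{hard}
\Pi\big((0,L)\times\T\big)\le M_P(I;L),\qquad \Pi\big((0,L)\times I'\big)\le M_P(I';L)
\end{equation}
for all $L>0$ and all arcs $I'\subseteq I$.

If the conclusion of Theorem \ref{thm:excess} or Theorem \ref{thm:cone} fails for $P$ and $I$, then $M_P(I;L)$ is finite for some $L$. We assume this from now on. Translations in $t$ are shears, so there is a constant $K_0$ with
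\begin{equation}\label{bounded}
\Pi\big([a,a+1]\times\T\big)\le K_0\qquad(\Pi\in\mathcal K,\ a\in\R).
\end{equation}
In particular $\mathcal K$ is compact.

Choose linear coordinates in the plane in which $P$ is a sum of two squares, and let $\varphi\in\T$ be the polar angle. Then $\sigma_P=\dd\varphi/\pi$, and the shears are the maps \eqref{shear}. We write them as
$$u_H(t,\varphi)=(t+\langle H,n(\varphi)\rangle,\varphi),\qquad n(\varphi)=(\cos^2\varphi,\ \cos\varphi\sin\varphi,\ \sin^2\varphi),$$
with $H=(a,b,c)\in\R^3$. We are still free to choose which direction is $\varphi=0$.

\section{Proof of Theorems \ref{thm:excess} and \ref{thm:cone}: Adding a point}

Let $\T^*=\T\setminus\{0\}$, and let $Z$ be the group of shears with $a=0$. It fixes the point $(0,0)$.

Fix an even real Schwartz function $w$ such that $\hat w$ is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Put $w_r(t)=r^{-1}w(t/r)$. For $\psi\in C_c^\infty(\T^*)$ and $r\ge1$ define
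$$S_r^\psi(\Pi)=\sum_{(t,\varphi)\in\Pi}\psi(\varphi)\,w_{r\sin^2\varphi}(t).$$
This measures the distribution of directions at scale $r$. By \eqref{bounded}, the functions $S_r^\psi$ are continuous on $\mathcal K$ and bounded uniformly in $r$, and
\begin{equation}\label{almostinv}
S_r^\psi\circ u_H-S_r^\psi=O_{\psi,H}(1/r).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $\nu$ be a $Z$-invariant probability measure on $\mathcal K$.
\begin{enumerate}
\item[(a)] On $\R\times\T^*$ the intensity of $\nu$ is $\dd t\times\sigma$ for a finite measure $\sigma$. We call $\sigma$ the \emph{direction measure} of $\nu$. We call $\nu$ \emph{regular} if $S^\psi_{2^j}\to\sigma(\psi)$ in probability as $j\to\infty$, for every $\psi\in C_c^\infty(\T^*)$.
\item[(b)] If $\nu$ is ergodic under $Z$, or invariant and ergodic under the group of all shears, then $\nu$ is regular.
\item[(c)] If $\nu$ is regular, then on the set of pairs with distinct non-zero directions,
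$$\E_\nu(\Pi\times\Pi)=(\dd t\times\sigma)\times(\dd t'\times\sigma).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As a distribution, the intensity is annihilated by $\sin^2\varphi\,\partial_t$. On $\R\times\T^*$ it is therefore annihilated by $\partial_t$. The measure $\sigma$ is finite by \eqref{bounded}.

(b) For $r\ge2$ we have $w_r*w=w_r$, and hence
$$S_r^\psi=\int w_r(c)\,S_1^\psi\circ u_{(0,0,c)}\,\dd c .$$
By the spectral theorem this converges in $L^2(\nu)$ as $r\to\infty$. By \eqref{almostinv} the limit is invariant under every shear that preserves $\nu$. So it is constant, and equal to its mean $\sigma(\psi)$.

(c) On pairs of points with directions $\varphi$ and $\varphi'$, the two generators of $Z$ act as
$$\cos\varphi\sin\varphi\,\partial_t+\cos\varphi'\sin\varphi'\,\partial_{t'}\qquad\text{and}\qquad \sin^2\varphi\,\partial_t+\sin^2\varphi'\,\partial_{t'} .$$
Their determinant is $\sin\varphi\sin\varphi'\sin(\varphi'-\varphi)$, which does not vanish on the set in question. There the measure $\E_\nu(\Pi\times\Pi)$ is annihilated by $\partial_t$ and $\partial_{t'}$. It thus has the form $\dd t\,\dd t'\,\dd\chi(\varphi,\varphi')$.

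Let $\psi$ and $\psi'$ have disjoint supports. Then $\E_\nu S_1^\psi S_{2^j}^{\psi'}=\chi(\psi\otimes\psi')$ for every $j$. By regularity the left side tends to $\sigma(\psi)\sigma(\psi')$. Hence $\chi=\sigma\times\sigma$ off the diagonal.
\end{proof}

We say that a probability measure on $\mathcal K$ is \emph{$k$-pinned} if it is $Z$-invariant and $\Pi(\{(0,0)\})\ge k$ almost surely. By \eqref{bounded}, no measure is $k$-pinned for $k>K_0$.

Let $\nu$ be regular and $k$-pinned. Suppose that its direction measure $\sigma$ gives positive mass to every punctured neighbourhood of $0$. For $0<\eta<1$ choose a compact set $A_\eta\subseteq\{0<|\varphi|\le\eta\}$ with $\sigma(A_\eta)>0$. Put $B_\eta=[-\sqrt\eta,\sqrt\eta]\times A_\eta$, and define a probability measure on $\mathcal K$ by
\begin{equation}\label{tilt}
\dd\nu_\eta(\Pi)=\frac{\Pi(B_\eta)}{2\sqrt\eta\,\sigma(A_\eta)}\,\dd\nu(\Pi).
\end{equation}
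Since $\mathcal K$ is compact, these measures have a weak limit $\nu'$ along some sequence $\eta\to0$.

\begin{lemma}\label{lem:insert}
The measure $\nu'$ is $(k+1)$-pinned, and its direction measure is $\sigma$.
\end{lemma}

\begin{proof}
A fixed $u\in Z$ moves the points of $B_\eta$ by $O(\eta)$ in the $t$-direction. Since $\nu$ is $u$-invariant, the total variation distance between $\nu_\eta$ and $u_*\nu_\eta$ is at most
$$\frac{\E_\nu\,\Pi(B_\eta\triangle uB_\eta)}{2\sqrt\eta\,\sigma(A_\eta)}\ll\sqrt\eta .$$
So $\nu'$ is $Z$-invariant.

If $\sqrt\eta\le\delta$, then $\nu_\eta$-almost surely the box $|t|,|\varphi|\le\delta$ contains at least $k+1$ points: $k$ at the origin and one in $B_\eta$. This is a closed condition, so it holds $\nu'$-almost surely. Letting $\delta\to0$ shows that $\nu'$ is $(k+1)$-pinned.

Finally let $f\in C_c(\R\times\T^*)$. For small $\eta$, the directions in the support of $f$ avoid $A_\eta$. Lemma \ref{lem:moments}(c) then gives $\E_{\nu_\eta}\Pi(f)=\int f\,\dd t\,\dd\sigma$. This passes to the limit because $\Pi(f)$ is continuous on $\mathcal K$.
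\end{proof}

The measure $\nu'$ need not be regular, so Lemma \ref{lem:insert} cannot simply be iterated. The next two sections overcome this in different ways.

\section{Conclusion of the proof of Theorem \ref{thm:excess}}

Put $\rho=\sigma_P(I)$ and $e_j=(2^{-j}M_P(I;2^j)-\rho)_+$. Assume for a contradiction that $\sum_je_j<\infty$. Let
$$D_j(\Pi)=2^{-j}\,\Pi\big((0,2^j)\times\T\big).$$
By \eqref{hard} and the invariance of $\mathcal K$,
\begin{equation}\label{upper}
D_j(u_H\Pi)\le\rho+e_j\qquad(\Pi\in\mathcal K,\ H\in\R^3).
\end{equation}

\subsection{Recovering directions from total counts}
The function $D_j$ ignores directions. Its sheared copies nevertheless determine how their distribution changes from one scale to the next.

\begin{lemma}\label{lem:recover}
For each $\psi\in C_c^\infty(\T^*)$ there are a power of two $R$ and a Schwartz function $K$ on $\R^3$ such that, on $\mathcal K$ and for all $j\ge0$,
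$$S^\psi_{2^jR}-S^\psi_{2^{j+1}R}=\int_{\R^3}K(H)\,\big(D_j\circ u_{2^jH}-\rho\big)\,\dd H .$$
\end{lemma}

\begin{proof}
Let $h=\mathbf 1_{(0,1)}$. Choose $R$ so that $R\sin^2\varphi\ge2$ on the support of $\psi$. The function
$$\psi(\varphi)\big(\hat w(R\xi\sin^2\varphi)-\hat w(2R\xi\sin^2\varphi)\big)$$
is smooth and is supported in $1/(4R)\le|\xi|\le\frac12$, where $\hat h(\xi)\ne0$. Let $m(\xi,\varphi)$ be its quotient by $\hat h(\xi)$.

The map $(\xi,\varphi)\mapsto\xi n(\varphi)$ embeds $(\R\setminus\{0\})\times\T$ as a closed submanifold of $\R^3\setminus\{0\}$. We can therefore extend $m$ to a smooth function with compact support in $\R^3\setminus\{0\}$. Fourier inversion gives a Schwartz function $K$ with $\int K=0$ and
$$\int K(H)\,e\big(\xi\langle H,n(\varphi)\rangle\big)\,\dd H=m(\xi,\varphi).$$
Comparing Fourier transforms in $t$, we obtain
$$\int K(H)\,h\big(t+\langle H,n(\varphi)\rangle\big)\,\dd H=\psi(\varphi)\big(w_{R\sin^2\varphi}(t)-w_{2R\sin^2\varphi}(t)\big),$$
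where the right side is zero outside the support of $\psi$. Both sides are continuous in $t$, so the identity holds everywhere.

Replace $t$ by $2^{-j}t$, multiply by $2^{-j}$, and sum over the points of $\Pi$. The sum and the integral may be interchanged by \eqref{bounded}. Subtracting $\rho$ changes nothing, since $\int K=0$.
\end{proof}

\subsection{Regularity survives the addition of a point}

\begin{lemma}\label{lem:regular}
In the setting of Lemma \ref{lem:insert}, suppose that $\sigma$ has no atoms and has total mass $\rho$. Then $\nu'$ is regular.
\end{lemma}

\begin{proof}
By \eqref{tilt}, the expectation of $D_j\circ u_H$ under $\nu_\eta$ is a normalized expected number of pairs of points under $\nu$. Keep only the pairs with distinct non-zero directions and apply Lemma \ref{lem:moments}(c). Since $\sigma$ has no atoms, this gives
$$\E_{\nu_\eta}D_j\circ u_H\ge\rho .$$
Together with \eqref{upper} we obtain
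$$\E_{\nu_\eta}\big|D_j\circ u_H-\rho\big|\le e_j+\E_{\nu_\eta}\big(\rho+e_j-D_j\circ u_H\big)\le2e_j ,$$
uniformly in $H$ and $\eta$. By Lemma \ref{lem:recover},
$$\E_{\nu_\eta}\big|S^\psi_{2^jR}-S^\psi_{2^{j+1}R}\big|\le2\|K\|_1\,e_j .$$

For fixed $\eta$, the measure $\nu_\eta$ has a bounded density with respect to the regular measure $\nu$. Hence $S^\psi_{2^jR}\to\sigma(\psi)$ in $L^1(\nu_\eta)$. Summing over $j\ge J$ yields
$$\E_{\nu_\eta}\big|S^\psi_{2^JR}-\sigma(\psi)\big|\le2\|K\|_1\sum_{j\ge J}e_j .$$
The integrand is continuous on $\mathcal K$ and the bound does not depend on $\eta$. So the same bound holds for $\nu'$, and it tends to zero as $J\to\infty$.
\end{proof}

\subsection{The induction}
Decompose $\mu_I$ into ergodic components under the group of all shears. Each component has intensity $\dd t\times\sigma$ for some measure $\sigma$ on $\T$. By \eqref{upper} we have $\sigma(\T)\le\rho$, and by Proposition \ref{prop:limit}(ii) the average of $\sigma(\T)$ is $\rho$. Thus $\sigma(\T)=\rho$ for almost every component.

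Almost every component also satisfies Proposition \ref{prop:limit}(iii). For such a component $\sigma$ has no atoms, because an atom at $\varphi$ would make the expected number of points with direction $\varphi$ infinite.

Fix a component $\nu_0$ with both properties, and choose the direction $\varphi=0$ in the support of its measure $\sigma$. Then $\sigma$ gives positive mass to every punctured neighbourhood of $0$. By Lemma \ref{lem:moments}(b), $\nu_0$ is regular, and it is trivially $0$-pinned.

Lemmas \ref{lem:insert} and \ref{lem:regular} now produce, for every $k$, a regular $k$-pinned measure with the same direction measure $\sigma$. For $k>K_0$ this contradicts \eqref{bounded}. Hence $\sum e_j=\infty$. The last assertion of the theorem follows by taking $I=\T$, since $\sum j^{-1-\varepsilon}$ converges. \qed

\section{Conclusion of the proof of Theorem \ref{thm:cone}}

Suppose that for every arc $I'\subseteq I$ there is an $L$ with $M_P(I';L)<C\sigma_P(I')L$. Choose the direction $\varphi=0$ inside $I$, and put $J_m=(-1/m,1/m)$ for all $m$ large enough that $J_m\subseteq I$. Taking expectations in \eqref{hard}, we see that the direction measure $\sigma$ of any $Z$-invariant probability measure on $\mathcal K$ satisfies
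\begin{equation}\label{lip}
m\,\sigma(J_m)\le2C/\pi .
\end{equation}
Define $d(\sigma)=\limsup_{m}m\,\sigma(J_m)$. We claim that for every $k$ there is a $k$-pinned measure with $d(\sigma)>0$. For $k=0$ we can take $\mu_I$.

Given such a measure, decompose it into ergodic components under $Z$. Almost all of them are $k$-pinned, and their direction measures $\sigma'$ have average $\sigma$. The uniform bound \eqref{lip} allows us to apply the reverse Fatou lemma, which gives
$$\E\,d(\sigma')\ge d(\sigma)>0 .$$
So some $k$-pinned ergodic component has $d(\sigma')>0$. It is regular by Lemma \ref{lem:moments}(b), and $\sigma'$ gives positive mass to every punctured neighbourhood of $0$. Lemma \ref{lem:insert} produces a $(k+1)$-pinned measure with direction measure $\sigma'$.

This proves the claim, which contradicts \eqref{bounded} for $k>K_0$. \qed

\section{Proof of Theorem \ref{thm:example}}

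\subsection{A balanced splitting}
We first show that there is a constant $C_n$ with the following property. For each $m$ there is a random variable $Y\in\{0,\dots,m\}$ such that
$$|Y-m/2|\le C_n\sqrt m,$$
and such that the first $n$ moments of $Y$ are those of the binomial law with parameters $m$ and $\frac12$.

No non-zero non-negative polynomial has Gaussian mean zero. Hence the vector of the first $n$ standard Gaussian moments lies in the interior of the convex hull of the curve $(y,y^2,\dots,y^n)$. It is then interior to the convex hull of finitely many points of the curve. This property is stable under small perturbations of the points and of the vector.

For large $m$, move the parameters $y$ to the nearest points of the grid $(2\Z-m)/\sqrt m$, and replace the Gaussian moments by those of the standardized binomial law. The resulting convex combination defines the law of $(2Y-m)/\sqrt m$. For the finitely many remaining $m$, take the binomial law itself.

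Now split $m$ labelled points by sending a uniformly random subset of size $Y$ to the left, and the others to the right. Any $r\le n$ given points all go left with probability $\E\binom Yr/\binom mr=2^{-r}$. So the choices for any $n$ points are independent and fair.

\subsection{The construction}
Partition $[0,\infty)$ into blocks: the first is $[0,1)$, and for $l\ge0$ the interval $[2^l,2^{l+1})$ is cut into blocks of length $2^{\lfloor l/4\rfloor}$. Give a block of length $\ell$ exactly $\ell$ labelled points. Split them between the two halves of the block as above, and repeat until intervals of length one are reached. Then place each point uniformly in its unit interval. Fresh randomness is used for every splitting and every placement. Any $n$ labelled points of a block then have independent uniform positions in it.

Suppose that a dyadic interval of length $2^j$ inside a block contains $2^j+d$ points, where $|d|\le A2^{j/2}$. The count in each half differs from $2^{j-1}$ by at most
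$$\Big(\frac A2+C_n\sqrt{1+A}\Big)2^{j/2}\le A2^{(j-1)/2},$$
provided that $A$ is large in terms of $n$. Unions of blocks have exactly the right count. By induction, every dyadic interval of length $2^j\ge1$ contains $2^j+O_n(2^{j/2})$ points. An interval of length $L\ge1$ consists of $O(1)$ dyadic intervals of each length between $1$ and $L$, together with parts of two unit intervals. This gives the stated bound $L+O_n(\sqrt L)$.

It remains to check the correlations. Fix $2\le r\le n$ and bounded intervals $I_2,\dots,I_r$. In a block of length $\ell$, the number of $r$-tuples counted in \eqref{corr} is always $O(\ell)$, and its mean is $\ell|I_2|\cdots|I_r|+O(1)$. Tuples that meet more than one block contribute $O(1)$ for each block. The blocks are independent, and $\sum_l2^{l}2^{l/4}2^{-2l}<\infty$, so Kolmogorov's strong law gives \eqref{corr} almost surely. It holds simultaneously for all intervals with rational endpoints, and hence for all bounded intervals by monotonicity. \qed

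\end{document}
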